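\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FI}{\mathcal{FI}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Exist}{\mathrm{Exist}}
\newcommand{\Unique}{\mathrm{Unique}}

\title[Critical parameters of FRI: a short proof]{A short proof of continuity and uniqueness of the critical parameters in Finitary Random Interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

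\begin{document}

\begin{abstract}
Cai, Procaccia and Zhang showed that the critical intensity of Finitary Random Interlacements on $\Z^d$, $d\ge3$, depends continuously on the fiber length, and that four natural definitions of it agree. We give short, self-contained proofs of both theorems. Continuity, improved to local Lipschitz continuity, comes directly from cutting a pivotal fiber in two. The same inequality removes the long fibers, and an extremal argument then controls the supercritical phase.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finitary Random Interlacements (FRI) is the Poisson cloud of geometrically killed random walks that Bowen \cite{Bowen} constructed in his work on the Gaboriau--Lyons problem. It has an intensity $u$ and a mean fiber length $T$. On $\Z^d$, $d\ge3$, and for fixed $u$, it percolates when $T$ is large and does not when $T$ is small \cite{PYZ}, although it is not stochastically monotone in $T$ \cite{CXZ}. It is monotone in $u$, and this gives a critical intensity $u_*(T)\in(0,\infty)$ \cite{CZ}.

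Cai, Procaccia and Zhang \cite{CPZ} proved that $u_*$ is continuous. They deduced this by renormalization from a second theorem, which identifies $u_*$ with three thresholds defined through finite boxes. Their proof of the second theorem adapts the scheme of \cite{DGRS}. It uses multiscale bridges, the OSSS inequality, and a version of the Grimmett--Marstrand theorem \cite{GM} for finitely dependent models. We know of no other proof of either theorem. The recent work \cite{BCLZ} on a Brownian version of FRI also goes through bridges and OSSS.

Here both theorems are proved without these tools. The only outside inputs are the Harris inequality, the Mecke formula, and the fact that $p_c<1$ for Bernoulli percolation. Two arguments account for the saving.

The first is Lemma \ref{split}. A fiber of length $\ell$ can be cut into two fibers in $\ell+1$ ways, and a shortest connection never uses three fibers through one vertex. These two facts compare the derivatives of a connection probability in the two parameters, with no local modification. Continuity follows at once, independently of the second theorem, and so does a reduction to fibers of bounded length. Comparing two derivatives is the method of Aizenman and Grimmett \cite{AG}. It is used in \cite{CPZ,DGRS} to remove a truncation, and Jego and Lupu \cite{JL} combine it with a cutting of Brownian loops.

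The second is Lemma \ref{contacts}, which bounds the probability that a box is disconnected from infinity. The closest earlier work is the proof of supercritical sharpness for Bernoulli percolation by Diskin, Easo, Ramanan Radhakrishnan, Sudakov and Tassion \cite{DERST}, extended to long-range edges by M\"onch \cite{Monch}. From \cite{DERST} we take the reduction to counting contacts with an exterior cluster, which rests on the cluster repulsion of Pete \cite{Pete} and Hutchcroft \cite{Hutchcroft}. We also take the idea of enlarging the exterior cluster by sprinkling. In those papers the contacts are produced by an exploration with seeds and mid-balls. We replace the exploration by the choice of one minimizing set.

The remaining steps are adaptations of known arguments, and we prove them in full. Section \ref{secSQ1} is the argument of Duminil-Copin and Tassion \cite{DCT}. Lemma \ref{merge} is a version of the cluster-merging argument of Benjamini and Tassion \cite{BT}, which also appears in \cite{CPZ,DGRS}. Lemma \ref{annulus} is the classical layer-by-layer argument of \cite[Chapter 7]{Grimmett}.

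\subsection{Notations and Preliminaries}

Throughout, $d\ge3$. Positive constants $c,C$ may change from line to line. They may depend on the parameters of the model, but never on a scale.

\medskip\noindent\textbf{Boxes and distances:} We write $|x|$ for the $\ell^\infty$ norm, $\dist$ and $\diam$ for the corresponding distance and diameter, and $\dist_1$ for the $\ell^1$ distance. Let $B_x(r)=\{y:|y-x|\le r\}$ and $\partial B_x(r)=\{y:|y-x|=r\}$, with $x$ omitted when $x=0$. The sphere $\partial B(r)$ is a connected subset of $\Z^d$.

\medskip\noindent\textbf{Fibers and connections:} A \emph{fiber} is a finite nearest-neighbor path $\eta$, of length $|\eta|\ge0$. In phrases such as ``$\eta$ meets $F$'' it stands for its set of vertices. A \emph{configuration} $\omega$ is a multiset of fibers. We write $\omega^F$ for its fibers that avoid $F$, and $\omega[F]$ for those contained in $F$.

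An edge is \emph{open} if a fiber of $\omega$ traverses it. Clusters and the symbol $\conn$ refer to open edges, and $\Cl(A;\omega)\supset A$ is the set of vertices connected to $A$. Disjoint sets $A,A'$ are connected if and only if $\omega$ contains a \emph{chain} between them. This is a sequence of fibers in which the first meets $A$, the last meets $A'$, and consecutive ones share a vertex.

For an intensity $\mu$ on the countable set of fibers, $P_\mu$ is the law under which the multiplicities are independent Poisson variables with means $\mu(\eta)$. Put
\[
\theta_n(\mu)=P_\mu[0\conn B(n)^c].
\]
This is nondecreasing in $\mu$, and it decreases to $P_\mu[0\conn\infty]$ as $n\to\infty$.

\medskip\noindent\textbf{Definition of FRI:} From each vertex start an independent Poisson number of simple random walks, with mean $2du/(T+1)$. Kill each walk with probability $1/(T+1)$ before every step. The resulting configuration is $\FI^{u,T}$. Its law is $P_{\lambda\nu}$, where
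\begin{equation}\label{param}
\nu(\eta)=a^{|\eta|},\qquad a=\frac{T}{2d(T+1)}\in\Big(0,\frac1{2d}\Big),\qquad \lambda=\frac{2du}{(T+1)^2}.
\end{equation}
The fibers starting at a given vertex have total $\nu$-mass $(1-2da)^{-1}$, and so do those ending there. The fibers through a given vertex have mass at most $(1-2da)^{-2}$. For $L\ge1$ let $\nu_L(\eta)=\nu(\eta)\ind_{\{|\eta|\le L\}}$.

\medskip\noindent\textbf{Standard tools:} Under $P_\mu$ the following hold.
\begin{itemize}
\item \emph{Locality.} The event $\{\Cl(A;\omega)=D\}$ depends only on the fibers meeting $D$. It is therefore independent of $\omega^D$.
\item \emph{Harris inequality} \cite[Theorem 20.4]{LP}. Bounded increasing functions of $\omega$ are nonnegatively correlated.
\item \emph{Mecke formula} \cite[Theorem 4.1]{LP}. For $F\ge0$,
\[
E\sum_{\eta\in\omega}F(\eta,\omega)=\sum_\eta\mu(\eta)\,E\,F(\eta,\omega+\eta).
\]
\item \emph{Russo's formula.} Given $n$, call $\eta$ \emph{pivotal for} $\omega$ if $0\conn B(n)^c$ holds in $\omega+\eta$ but not in $\omega$. Let $p_\mu(\eta)$ be the probability of this event. When the fiber lengths are bounded, $\theta_n$ is a smooth function of finitely many intensities, and $\partial\theta_n/\partial\mu(\eta)=p_\mu(\eta)$. To see this, condition on the absence of $\eta$, which has probability $e^{-\mu(\eta)}$.
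\end{itemize}

\medskip\noindent\textbf{Critical values of FRI:} Let $\Exist(R)$ be the event that the open edges inside $B(R)$ form a cluster of diameter at least $R/5$. Let $\Unique(R)$ be the event that any two of their clusters of diameter at least $R/10$ are joined by open edges inside $B(2R)$. The model \emph{strongly percolates} if, for some $c,\gamma>0$ and all $R\ge1$, both events have probability at least $1-e^{-cR^\gamma}$. With $P$ the law of $\FI^{u,T}$ and $r(R)=\lfloor\exp((\log R)^{1/3})\rfloor$, the four thresholds of \cite{CPZ} are
\begin{align*}
u_*(T)&=\sup\{u>0: P[0\conn\infty]=0\},\\
u_{**}(T)&=\sup\{u>0:\textstyle\inf_{R\ge1}P[B(R)\conn\partial B(2R)]=0\},\\
\bar u(T)&=\inf\{u_0>0:\FI^{u,T}\text{ strongly percolates for every }u>u_0\},\\
\widetilde u(T)&=\inf\{u>0:\textstyle\inf_{R\ge3}R^dP[B(r(R))\nconn\partial B(R)]=0\}.
\end{align*}
In the last line we exclude $R=1,2$, for which $r(R)=R$ and the disconnection event is empty.

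Let $\lambda_*(a)=2du_*(T)/(T+1)^2$ be the percolation threshold in the parameters \eqref{param}. It is nonincreasing in $a$. It is finite because the fibers of length one form a Bernoulli percolation with parameter $1-e^{-2\lambda a}$. It is positive because the cluster of $0$ is dominated by a branching process with mean offspring $\lambda\sum_{\eta\ni0}|\eta|a^{|\eta|}$, and this sum converges.

\section{Statements of Results}

The first theorem is the main result of \cite{CPZ}, with a stronger conclusion.

\begin{theorem}\label{continuity}
For every $d\ge3$, the function $T\mapsto u_*(T)$ is locally Lipschitz, and in particular continuous, on $(0,\infty)$.
\end{theorem}

The second is \cite[Theorem 2]{CPZ}.

\begin{theorem}\label{equality}
For every $d\ge3$ and $T>0$, we have $u_*(T)=u_{**}(T)=\bar u(T)=\widetilde u(T)$.
\end{theorem}

Its proof also gives the sharpness statement of \cite[Corollary 1]{CPZ}.

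\begin{corollary}\label{sharp}
If $u<u_*(T)$, then $P[0\conn\partial B(R)]\le Ce^{-cR}$ for all $R\ge1$. If $u>u_*(T)$, then $\FI^{u,T}$ strongly percolates.
\end{corollary}

\section{Proof of Theorem \ref{continuity}}

If a fiber $\beta$ starts where $\alpha$ ends, write $\alpha\beta$ for their concatenation. For an intensity $\mu$, define
\[
(\mu*\mu)(\eta)=\sum_{\alpha\beta=\eta}\mu(\alpha)\mu(\beta).
\]
The sum has $|\eta|+1$ terms.

\begin{lemma}\label{split}
Suppose that the fibers starting at any given vertex have $\mu$-mass at most $m$, and likewise for the fibers ending there. Then, for every $n$,
\[
\sum_\eta(\mu*\mu)(\eta)\,p_\mu(\eta)\le(2m+1)\sum_\eta\mu(\eta)\,p_\mu(\eta).
\]
\end{lemma}

\begin{proof}
Adding $\alpha\beta$ opens the same edges as adding $\alpha$ and then $\beta$. Hence
\begin{equation}\label{twoterms}
p_\mu(\alpha\beta)=p_\mu(\alpha)+P_\mu[\beta\text{ is pivotal for }\omega+\alpha].
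\end{equation}
Multiply by $\mu(\alpha)\mu(\beta)$ and sum. The first term contributes at most $m\sum_\alpha\mu(\alpha)p_\mu(\alpha)$.

For the second term, fix $\beta$ and let $x$ be its starting point. Let $N$ be the number of fibers of $\omega$ that end at $x$. By the Mecke formula,
\[
\sum_{\alpha\text{ ends at }x}\mu(\alpha)\,P_\mu[\beta\text{ is pivotal for }\omega+\alpha]
=E[N;\ \beta\text{ is pivotal for }\omega].
\]
Suppose that $\beta$ is pivotal for $\omega$, and take a shortest chain from $0$ to $B(n)^c$ in $\omega+\beta$. It uses $\beta$. No three of its members contain $x$, since the middle one could be skipped. So it uses at most one of the $N$ fibers, and $\beta$ stays pivotal when any one of the others is deleted. Thus, on this event,
\[
N\le1+\#\{\alpha\in\omega:\alpha\text{ ends at }x,\ \beta\text{ is pivotal for }\omega-\alpha\}.
\]
By the Mecke formula again, the last count has expectation at most $m\,p_\mu(\beta)$. The second term of \eqref{twoterms} therefore contributes at most $(m+1)\sum_\beta\mu(\beta)p_\mu(\beta)$.
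\end{proof}

Consequently, a small increase of $\lambda$ pays for a penalty on the length of the fibers.

\begin{proposition}\label{compare}
Let $\lambda>0$ and $\kappa\ge8+16(\lambda+1)/(1-2da)$. Define
\[
\mu_s(\eta)=(\lambda+\kappa s)\,a^{|\eta|}\,(1-s|\eta|)_+ .
\]
Then $\theta_n(\lambda\nu)\le\theta_n(\mu_s)$ for all $n$ and all $0\le s\le1/\kappa$.
\end{proposition}

\begin{proof}
Write $\lambda_s=\lambda+\kappa s\le\lambda+1$, and note that $s\le1/8$. If $s\ell<1$, then
\[
\sum_{k=0}^{\ell}(1-sk)(1-s(\ell-k))\ge\frac\ell8 .
\]
This is clear for $\ell\le1$. For $\ell\ge2$ the sum is at least $\sum_k(1-\frac k\ell)\frac k\ell=\frac{\ell^2-1}{6\ell}\ge\frac\ell8$. Hence, whenever $s>0$ and $1/s$ is not an integer,
\[
\frac{d}{ds}\mu_s(\eta)=\frac{\kappa}{\lambda_s}\mu_s(\eta)-\lambda_s a^{|\eta|}|\eta|\ind_{\{s|\eta|<1\}}
\ge\frac{\kappa\mu_s(\eta)-8(\mu_s*\mu_s)(\eta)}{\lambda_s}.
\]
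Apply Russo's formula, and then Lemma \ref{split} with $m=(\lambda+1)/(1-2da)$. For such $s$ we get
\[
\frac{d}{ds}\theta_n(\mu_s)\ge\frac{\kappa-8(2m+1)}{\lambda_s}\sum_\eta\mu_s(\eta)p_{\mu_s}(\eta)\ge0 .
\]
Finally, $s\mapsto\theta_n(\mu_s)$ is continuous on $[0,1/\kappa]$. Indeed, $|\theta_n(\mu_s)-\theta_n(\mu_t)|$ is at most the sum of $|\mu_s(\eta)-\mu_t(\eta)|$ over the fibers meeting $B(n)$, and dominated convergence applies. So the function is nondecreasing, and $\mu_0=\lambda\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuity}]
Let $a$ range over a compact subinterval of $(0,1/(2d))$. There $\lambda_*$ is bounded, so a single $\kappa$ satisfies the hypothesis of Proposition \ref{compare} for all these $a$ and all $\lambda\le\lambda_*(a)+1$.

Let $0\le s\le1/\kappa$ and $\lambda_*(a)<\lambda\le\lambda_*(a)+1$. Since $(1-s\ell)_+\le e^{-s\ell}$, the proposition shows that the model with parameters $(\lambda+\kappa s,\,ae^{-s})$ percolates. Letting $\lambda\downarrow\lambda_*(a)$ gives
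\[
\lambda_*(a)\le\lambda_*(ae^{-s})\le\lambda_*(a)+\kappa s .
\]
Thus $\lambda_*$ is locally Lipschitz. So is $u_*(T)=\frac{(T+1)^2}{2d}\lambda_*\big(\frac{T}{2d(T+1)}\big)$.
\end{proof}

\section{Proof outline of Theorem \ref{equality}}

From now on $a$ is fixed and $\lambda_*=\lambda_*(a)$. The intensity $\mu_s$ vanishes on fibers of length at least $1/s$. Taking $s$ small in Proposition \ref{compare}, we find that for any $0<\lambda<\lambda'$ there is an $L$ such that
\begin{equation}\label{trunc}
\theta_n(\lambda\nu)\le\theta_n(\lambda'\nu_L)\qquad\text{for all }n.
\end{equation}
This lets us work with fibers of bounded length. We split Theorem \ref{equality} into three sub-questions.

\begin{itemize}
\item[\textbf{SQ1}:] If $\lambda<\lambda_*$, then $\theta_n(\lambda\nu)\le Ce^{-cn}$ for all $n$.
\item[\textbf{SQ2}:] If $\lambda>\lambda_*$, then for some $L$ and all $r\ge1$,
\[
P_{\lambda\nu_L}[B(r)\nconn\infty]\le\exp(-cr^{d-1}).
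\]
\item[\textbf{SQ3}:] If $\lambda>\lambda_*$, then $P_{\lambda\nu}[\Unique(R)^c]\le e^{-c\sqrt R}$ for all large $R$.
\end{itemize}

They are settled in the next three sections. We first check that they suffice.

\begin{proof}[Proof of Theorem \ref{equality} and Corollary \ref{sharp}]
Let $u<u_*$. Then \textbf{SQ1} is the first assertion of the corollary. By a union bound, the probability that $B(R)$ meets a cluster of diameter at least $R/5$ tends to $0$. Hence the probabilities of
\[
\Exist(R),\qquad\{B(R)\conn\partial B(2R)\},\qquad\{B(r(R))\conn\partial B(R)\}
\]
all tend to $0$. So the model does not strongly percolate, and the infimum in the definition of $u_{**}$ vanishes. The sequence in the definition of $\widetilde u$ tends to infinity. Its terms are positive, since with positive probability no fiber meets $B(r(R))$. Its infimum is therefore positive.

Let $u>u_*$. The infimum in the definition of $u_{**}$ is at least $P[0\conn\infty]>0$. Since $\nu_L\le\nu$, the bound in \textbf{SQ2} holds for $\FI^{u,T}$. It gives
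\[
R^dP[B(r(R))\nconn\partial B(R)]\le R^d\exp(-c\,r(R)^{d-1})\longrightarrow0 .
\]
The event $\Exist(R)$ contains $\{B(\lfloor R/2\rfloor)\conn\infty\}$. So \textbf{SQ2} and \textbf{SQ3} give the bounds required for strong percolation, with $\gamma=1/2$, for all large $R$. For the finitely many other $R$, both events have positive probability, because they occur when all edges in $B(2R)$ are open. Decreasing $c$ covers these $R$.

Each of the three conditions defining $u_{**}$, $\bar u$ and $\widetilde u$ thus switches at $u_*$.
\end{proof}

\section{Proof of SQ1}\label{secSQ1}

By \eqref{trunc}, it suffices to prove exponential decay of $\theta_n(\lambda\nu_L)$ for every $L$ and every $\lambda<\lambda_*$. Abbreviate this probability to $\theta_n(\lambda)$. For a finite set $S\ni0$, let
\[
\varphi_\lambda(S)=\sum_{\eta\not\subset S}\nu_L(\eta)\,P_{\lambda\nu_L}\big[\eta\text{ meets }\Cl(0;\omega[S])\big].
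\]

Let $\mathcal S$ be the set of vertices not connected to $B(n)^c$. On $\{\mathcal S=S\}$ with $0\in S$, a fiber is pivotal exactly when it meets both $S^c$ and $\Cl(0;\omega[S])$. By locality, $\{\mathcal S=S\}$ is independent of $\omega[S]$. Russo's formula gives
\[
\theta_n'(\lambda)=\sum_{S\ni0}P[\mathcal S=S]\,\varphi_\lambda(S)\ge(1-\theta_n(\lambda))\inf_S\varphi_\lambda(S).
\]
The infimum is nondecreasing in $\lambda$. If it were positive at some $\lambda<\lambda_*$, integration would give $\inf_n\theta_n(\lambda')>0$ for every $\lambda'>\lambda$. Then $P_{\lambda'\nu}$ would percolate for some $\lambda'<\lambda_*$, which is impossible. We may therefore choose $k$ and $S\subset B(k)$ with $\lambda L\varphi_\lambda(S)\le1/2$.

Let $n\ge k+L$ and $D=\Cl(0;\omega[S])$. Given a chain from $0$ to $B(n)^c$, let $\eta$ be its last member that meets $D$. Then $\eta\subset B(k+L)$, and one of the at most $L$ vertices of $\eta\setminus D$ is connected to $B(n)^c$ in $\omega^D$. Moreover $\eta\not\subset S$, since otherwise $\eta\subset D$.

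The value of $D$ is determined by the fibers of $\omega[S]$ that meet it. Given $D$, the presence of such an $\eta\not\subset S$ and the configuration $\omega^D$ are therefore independent, with their original laws. A union bound yields
\[
\theta_n(\lambda)\le\lambda L\varphi_\lambda(S)\,\theta_{n-k-L}(\lambda)\le\tfrac12\,\theta_{n-k-L}(\lambda).
\]
Iterating proves \textbf{SQ1}. \qed

\section{Proof of SQ2}

Fix $\lambda>\lambda_0>\lambda_*$. By \eqref{trunc} there is an $L$ with
\[
\theta:=P_{\lambda_0\nu_L}[0\conn\infty]>0 .
\]
Choose $\epsilon\in(0,\lambda_0]$ with $\lambda_0+2\epsilon\le\lambda$, and put $\delta=\epsilon a^L/2$. Let $\omega,\xi,\zeta$ be independent Poisson configurations with intensities $\lambda_0\nu_L$, $\epsilon\nu_L$, $\epsilon\nu_L$.

Fix $r\ge1$ and a finite box $\Lambda\supset B(r)$. For $B(r)\subset S\subset\Lambda$, define
\[
N_S=\{y\notin S:\dist_1(y,S)\le L\},\qquad K_S=\Cl(\Lambda^c;\omega^S+\xi^S).
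\]
We think of $K_S\cap N_S$ as the contacts between $S$ and the exterior cluster. No constant below depends on $r$, $\Lambda$ or $S$.

\subsection{Cluster repulsion}

\begin{lemma}\label{repulsion}
With the minimum taken over $B(r)\subset S\subset\Lambda$,
\[
P[B(r)\nconn\Lambda^c\text{ in }\omega+\xi+\zeta]\cdot\min_S E\,e^{2\delta|K_S\cap N_S|}\le1 .
\]
\end{lemma}

\begin{proof}
Let $S^*=\Cl(B(r);\omega+\xi+\zeta)$ and $K^*=\Cl(\Lambda^c;\omega+\xi)$. Let $I(S,K)$ be the $\nu_L$-mass of the fibers that meet both $S$ and $K$. We estimate
\[
Z=E\big[e^{\epsilon I(S^*,K^*)};\ S^*\subset\Lambda\big]
\]
in two ways.

On $\{S^*=S\}$ with $S\subset\Lambda$ we have $K^*=K_S$, and $K_S$ is independent of this event by locality. Each vertex of $K_S\cap N_S$ starts a fiber of length at most $L$ that ends in $S$. Hence $\epsilon I(S,K_S)\ge2\delta|K_S\cap N_S|$, and $Z$ is at least the left side of the claimed inequality.

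Now condition on $\omega$, $\xi$ and $\zeta^{K^*}$. This determines $K^*$ and $S'=\Cl(B(r);(\omega+\xi+\zeta)^{K^*})$. If $S^*\subset\Lambda$, then $S^*$ is disjoint from $K^*$. In that case $S^*=S'$, and no fiber of $\zeta$ meets both $S'$ and $K^*$. The last event has conditional probability $e^{-\epsilon I(S',K^*)}$. Hence $Z\le1$.
\end{proof}

\subsection{An extremal exterior set}

\begin{lemma}\label{contacts}
For all $B(r)\subset S\subset\Lambda$, we have $E\,e^{2\delta|K_S\cap N_S|}\ge\exp(cr^{d-1})$.
\end{lemma}

\begin{proof}
Write $N=N_S$.

\smallskip\noindent\textbf{Step 1: choice of the set.} For each of the finitely many sets $K$ with $\Lambda^c\subset K\subset S^c$, define
\[
\widehat K=\Cl(K;\omega^{S\cup K}+\xi^S),\qquad V(K)=E\,e^{2\delta|\widehat K\cap N|}.
\]
Thus only fibers of $\xi$ may be used to leave $K$. From now on, let $K$ be a set that minimizes $V(K)e^{-\delta|K\cap N|}$. We have $\widehat{\Lambda^c}\subset K_S$ and $K\subset\widehat K$. Minimality and Jensen's inequality therefore give
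\begin{equation}\label{jensen}
E\,e^{2\delta|K_S\cap N|}\ge V(\Lambda^c)\ge V(K)e^{-\delta|K\cap N|}\ge\exp\big(\delta\,E|\widehat K\cap N|\big).
\end{equation}
It remains to prove that $E|\widehat K\cap N|\ge cr^{d-1}$.

For $x\notin S\cup K$, let $D_x=\Cl(x;\omega^{S\cup K})$, which is a subset of $\Lambda$. Let $G_x$ be the event that some fiber of $\xi^S$ meets both $D_x$ and $K$. Put $g(x)=P[G_x]$, and put $g=1$ on $K$. Then $P[x\in\widehat K]\ge g(x)$. With $q=1-e^{-\epsilon a}$ we also have
\begin{equation}\label{neighbor}
g(x')\ge q\,g(x)\qquad\text{for adjacent }x,x'\notin S .
\end{equation}
This is trivial if $x'\in K$. If $x\in K$ and $x'\notin K$, it suffices that the fiber $(x,x')$ belong to $\xi$. If $x,x'\notin K$, require this fiber to belong to $\omega$ and use the Harris inequality.

\smallskip\noindent\textbf{Step 2: a consequence of minimality.} We claim that
\begin{equation}\label{minimal}
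g(x)\,E\,e^{\delta|D_x\cap N|}\le1\qquad\text{for }x\notin S\cup K .
\end{equation}
Condition on $D_x=D$. By locality, $\omega^{S\cup K\cup D}$ and $\xi$ keep their joint law. Both $\ind_{G_x}$ and $\widehat{K\cup D}$ are now increasing functions of this pair. On $G_x$ we have $\widehat K\supset\widehat{K\cup D}$. The Harris inequality and then minimality give
\begin{align*}
E\big[e^{2\delta|\widehat K\cap N|}\,\big|\,D_x=D\big]&\ge P[G_x\mid D_x=D]\,V(K\cup D)\\
&\ge P[G_x\mid D_x=D]\,V(K)\,e^{\delta|D\cap N|}.
\end{align*}
Average over $D$ and divide by $V(K)$ to get $E[e^{\delta|D_x\cap N|};G_x]\le1$. Both $G_x$ and $D_x$ are increasing in $(\omega,\xi)$, so the Harris inequality yields \eqref{minimal}.

\smallskip\noindent\textbf{Step 3: a gap in the values of $g$.} Put $g_0=\epsilon\theta/(3\lambda_0)$. We claim that there is a constant integer $\rho>L$ such that
\begin{equation}\label{gap}
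\dist(x,S)\ge\rho\ \text{ and }\ g(x)\ge qg_0\quad\Longrightarrow\quad g(x)\ge g_0 .
\end{equation}
We may assume that $x\notin K$. Let $G_x'$ be the event that some fiber of $\omega^S$ meets both $D_x$ and $K$. Given $D_x$, the events $G_x'$ and $G_x$ have probabilities $1-e^{-\lambda_0t}$ and $1-e^{-\epsilon t}$ for the same $t\ge0$. By concavity, $P[G_x']\le(\lambda_0/\epsilon)g(x)$.

Suppose that $x\conn\infty$ in $\omega$ and that $G_x'$ fails. Then some fiber of $\omega$ meets both $D_x$ and $S$, so $D_x\cap N\ne\emptyset$. For $M\ge1$, let $F$ be the event that $G_x'$ fails and $1\le|D_x\cap N|\le M$. Bounding $P[|D_x\cap N|>M]$ by \eqref{minimal} and Markov's inequality, we obtain
\begin{equation}\label{three}
\theta\le\frac{\lambda_0}{\epsilon}g(x)+\frac{e^{-\delta M}}{g(x)}+P[F].
\end{equation}

To bound $P[F]$ we use a finite-energy estimate, as in \cite{GM}. The event $F$ depends only on $\omega^S$. Let $b=\sum_{\eta\ni0}\nu_L(\eta)$. A fiber that meets both $D_x$ and $S$ passes through $D_x\cap N$. So, given $\omega^S\in F$, with probability at least $e^{-\lambda_0bM}$ there is no such fiber in $\omega$. In that case $D_x$ is the whole $\omega$-cluster of $x$, it is finite, and it meets $N$. Therefore
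\[
P[F]\le e^{\lambda_0bM}\,P\big[\rho-L\le\diam\Cl(0;\omega)<\infty\big].
\]
Choose $M$ with $e^{-\delta M}\le qg_0\theta/3$. Then choose $\rho$ so large that the bound on $P[F]$ is at most $\theta/3$. Now \eqref{three} gives $g(x)\ge g_0$, which proves \eqref{gap}.

\smallskip\noindent\textbf{Step 4: counting contacts.} For $v\in\{-r,\dots,r\}^{d-1}$, the line $\Z\times\{v\}$ meets $S$. Walk along it from $+\infty$ to the first vertex $x_v$ with $\dist(x_v,S)=\rho$. The walk starts in $\Lambda^c\subset K$, where $g=1$. By \eqref{neighbor} and \eqref{gap}, the inequality $g\ge g_0$ survives every step. Hence $g(x_v)\ge g_0$.

Follow a shortest lattice path from $x_v$ to $S$, and let $y_v\in N$ be its last vertex outside $S$. The path has at most $d\rho$ steps, so $g(y_v)\ge q^{d\rho}g_0$ by \eqref{neighbor}. A given vertex equals $y_v$ for at most $(2d\rho+1)^{d-1}$ values of $v$. Thus
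\[
E|\widehat K\cap N|\ge\sum_{y\in N}g(y)\ge q^{d\rho}g_0\Big(\frac{2r+1}{2d\rho+1}\Big)^{d-1},
\]
and \eqref{jensen} finishes the proof.
\end{proof}

Lemmas \ref{repulsion} and \ref{contacts} give $P_{\lambda\nu_L}[B(r)\nconn\Lambda^c]\le\exp(-cr^{d-1})$. Letting $\Lambda\uparrow\Z^d$ proves \textbf{SQ2}. \qed

\section{Proof of SQ3}

Fix $\lambda>\lambda_*$ and $\epsilon>0$ with $\lambda-\epsilon>\lambda_*$. Take $L$ from \textbf{SQ2}, applied at $\lambda-\epsilon$. Let $\omega$ and $\xi$ be independent, with intensities $(\lambda-\epsilon)\nu_L$ and $\epsilon\nu_L$. Let $X$ be the set of vertices in infinite clusters of $\omega$.

\subsection{Merging clusters by sprinkling}

Let $\mathsf G(z,n)$ be the event that $X$ meets $B_z(n)$ and all vertices of $X\cap B_z(2n)$ are connected to each other in $(\omega+\xi)[B_z(4n)]$.

\begin{lemma}\label{merge}
For all large $n$, we have $P[\mathsf G(z,n)^c]\le n^{-2d}$.
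\end{lemma}

\begin{proof}
Take $z=0$ and $\rho=\lceil(\log n)^{2/3}\rceil$. By \textbf{SQ2} and $d\ge3$, outside an event of probability $Cn^d\exp(-c(\log n)^{4/3})$, the set $X$ meets $B_y(\rho-1)$ for every $y\in B(3n)$. In particular it meets $B(n)$. Condition on such an $\omega$.

Put $J=\lceil\log_2|B(3n)|\rceil$, $h=\lfloor n/J\rfloor$ and $r_j=3n-jh$. Write $\xi=\xi_1+\dots+\xi_J$ with i.i.d.\ Poisson summands, and let
\[
\omega_j=(\omega+\xi_1+\dots+\xi_j)[B(4n)].
\]
Let $N_j$ be the number of clusters of $\omega_j$ that meet $X\cap B(r_j)$. We show that for each $j<J$, outside an event of probability $\exp(-n^{1-o(1)})$,
\begin{equation}\label{halve}
N_{j+1}\le\max\{1,N_j/2\}.
\end{equation}
Since $N_0\le2^J$ and $r_J\ge2n$, this proves the lemma.

Condition also on $\omega_j$. If at most one of its clusters meets $X\cap B(r_{j+1})$, then \eqref{halve} holds. Otherwise let $D$ be one of these clusters. A vertex of $X\cap B(r_{j+1})$ is joined to $\partial B(3n)$ by an $\omega$-open path inside $X\cap B(3n)$. For $n\ge L$ this path is open in $\omega_j$. Applying this in $D$ and in a second cluster, we see that both $X\cap D$ and $X\setminus D$ meet every sphere $\partial B(k)$ with $r_{j+1}\le k\le3n$.

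Such a sphere is connected, and each of its vertices is within distance $\rho-1$ of one of the two sets. So it contains a vertex $y$ for which $B_y(\rho)$ meets both sets. Taking $k=r_{j+1}+3\rho i$ for $0\le i<\lfloor h/(3\rho)\rfloor$, we obtain $n^{1-o(1)}$ disjoint boxes of this kind, all inside $B(r_j)$.

In each box, at most $2d\rho$ edges suffice to join $X\cap D$ to $X\setminus D$. All of them occur in $\xi_{j+1}$, as fibers of length one, with probability at least
\[
(1-e^{-\epsilon a/J})^{2d\rho}=n^{-o(1)},
\]
independently for different boxes. So, except with probability $\exp(-n^{1-o(1)})$, the cluster $D$ merges with another of the clusters counted by $N_j$. Take a union bound over the at most $|B(3n)|$ choices of $D$. Outside the resulting event, every cluster counted by $N_{j+1}$ contains two clusters counted by $N_j$. This is \eqref{halve}.
\end{proof}

\subsection{Connections in thin shells}

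Given $m$, put $w=\lfloor\sqrt m\rfloor$ and $\Sigma_k=\{z:k\le|z|\le k+2w\}$.

\begin{lemma}\label{shell}
There is $c_1>0$ such that, for all large $m$, all $k\in(m,2m]$ and all $x,y\in\partial B(k)$,
\[
P\big[x\conn y\text{ in }(\omega+\xi)[\Sigma_k]\big]\ge c_1 .
\]
\end{lemma}

\begin{proof}
Let $x_i$ be the vertex reached from $x$ by $i$ steps along a fixed outward coordinate direction, so that $|x_i|=k+i$. Define $y_i$ in the same way. For a constant $n_1\ge2$, consider the connected set
\[
Z=\{x_i,y_i:4n_1\le i\le w\}\cup\partial B(k+w).
\]
For $z\in Z$ put $n(z)=\lfloor(|z|-k)/4\rfloor$, so that $B_z(4n(z))\subset\Sigma_k$. By Lemma \ref{merge}, the probability that $\mathsf G(z,n(z))$ fails for some $z\in Z$ is at most
\[
8\sum_{n\ge n_1}n^{-2d}+Cm^{d-1}w^{-2d}.
\]
We fix $n_1$ so large that this is at most $1/2$ for all large $m$.

If none of these events fails, pick $v_z\in X\cap B_z(n(z))$ for each $z\in Z$. For adjacent $z,z'\in Z$, both $v_z$ and $v_{z'}$ lie in $B_z(n(z)+2)\subset B_z(2n(z))$. They are therefore connected in $(\omega+\xi)[\Sigma_k]$.

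So, with probability at least $1/2$, this configuration connects the two boxes of radius $4n_1$ centered at $x_{4n_1}$ and $y_{4n_1}$. These boxes lie in $\Sigma_k$ and contain $x$ and $y$ respectively. With probability bounded below by a constant, all their edges occur in $\xi$ as fibers of length one. The Harris inequality completes the proof.
\end{proof}

\subsection{Proving SQ3}

We return to the full model, with law $P_{\lambda\nu}$. It dominates $\omega+\xi$, so Lemma \ref{shell} holds for its fibers contained in $\Sigma_k$. Let $\mathsf U(z,m)$ be the event that any two vertices of $B_z(m)$ which are connected to $\partial B_z(2m)$ are joined by open edges inside $B_z(2m)$.

\begin{lemma}\label{annulus}
For all large $m$, we have $P_{\lambda\nu}[\mathsf U(z,m)^c]\le e^{-c\sqrt m}$.
\end{lemma}

\begin{proof}
Take $z=0$ and fix $x,y\in B(m)$. Let $\ell=\lfloor m/(2w+1)\rfloor$, and let $k$ range over the values $m+1+i(2w+1)$ with $0\le i<\ell$. The corresponding shells $\Sigma_k$ are disjoint and lie in $B(2m)$.

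Let $\mathcal F_k$ be generated by the fibers that meet $B(k-1)$. Let $x^k$ be the lexicographically first vertex of $\partial B(k)$ that is joined to $x$ by open edges having an endpoint in $B(k-1)$, if there is one. Define $y^k$ likewise. Both are $\mathcal F_k$-measurable. Let $H_k$ be the event that both exist and that the fibers contained in $\Sigma_k$ do not connect them.

These fibers are independent of $\mathcal F_k$, so $P[H_k\mid\mathcal F_k]\le1-c_1$ by Lemma \ref{shell}. Also $H_{k'}\in\mathcal F_k$ for every earlier value $k'<k$. If the pair $x,y$ violates $\mathsf U(0,m)$, then every $H_k$ occurs. Summing over pairs gives
\[
P_{\lambda\nu}[\mathsf U(0,m)^c]\le|B(m)|^2(1-c_1)^\ell .\qedhere
\]
\end{proof}

Finally, let $R$ be large and $m=\lfloor R/100\rfloor$. By \textbf{SQ2} and Lemma \ref{annulus}, with probability at least $1-e^{-c\sqrt R}$, every $z\in B(R)$ satisfies both $\mathsf U(z,m)$ and $B_z(m-1)\conn\infty$. Assume this, and choose $v_z\in B_z(m-1)$ connected to infinity.

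For adjacent $z,z'\in B(R)$, the event $\mathsf U(z,m)$ joins $v_z$ to $v_{z'}$ inside $B(2R)$. So all the $v_z$ are connected inside $B(2R)$. If $x\in B(R)$ belongs to a cluster of diameter at least $R/10$, then $x\conn\partial B_x(2m)$, and $\mathsf U(x,m)$ joins $x$ to $v_x$ inside $B(2R)$. Hence $\Unique(R)$ occurs. This proves \textbf{SQ3}, and with it Theorem \ref{equality} and Corollary \ref{sharp}. \qed

\begin{thebibliography}{99}

\bibitem{AG} M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63:817--835, 1991.

\bibitem{BT} I. Benjamini and V. Tassion. Homogenization via sprinkling. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53:997--1005, 2017.

\bibitem{BCLZ} Y. Bi, Z. Cai, X. Li and Y. Zhang. Critical threshold asymptotics in 3D finitary random interlacements. arXiv:2612.30732, 2026.

\bibitem{Bowen} L. Bowen. Finitary random interlacements and the Gaboriau--Lyons problem. \emph{Geom. Funct. Anal.} 29:659--689, 2019.

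\bibitem{CPZ} Z. Cai, E. B. Procaccia and Y. Zhang. Continuity and uniqueness of percolation critical parameters in finitary random interlacements. \emph{Electron. J. Probab.} 27:1--46, 2022. Numbering as in arXiv:2109.11756.

\bibitem{CXZ} Z. Cai, Y. Xiong and Y. Zhang. On (non-)monotonicity and phase diagram of finitary random interlacement. \emph{Entropy} 23(1):69, 2021.

\bibitem{CZ} Z. Cai and Y. Zhang. Some rigorous results on the phase transition of finitary random interlacements. \emph{Electron. Commun. Probab.} 26:1--11, 2021.

\bibitem{DERST} S. Diskin, P. Easo, R. Ramanan Radhakrishnan, B. Sudakov and V. Tassion. Supercritical sharpness of percolation. arXiv:2603.03257, 2026.

\bibitem{DGRS} H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo. Equality of critical parameters for percolation of Gaussian free field level sets. \emph{Duke Math. J.} 172:839--913, 2023.

\bibitem{DCT} H. Duminil-Copin and V. Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343:725--745, 2016.

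\bibitem{Grimmett} G. Grimmett. \emph{Percolation}. Second edition, Springer, 1999.

\bibitem{GM} G. R. Grimmett and J. M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430:439--457, 1990.

\bibitem{Hutchcroft} T. Hutchcroft. Transience and anchored isoperimetric dimension of supercritical percolation clusters. \emph{Electron. J. Probab.} 28, 2023.

\bibitem{JL} A. Jego and T. Lupu. Three-dimensional Brownian loop soup clusters. arXiv:2601.04840, 2026.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{Monch} C. M\"onch. Exterior contact exploration for long-range percolation clusters. arXiv:2612.17574, 2026.

\bibitem{Pete} G. Pete. A note on percolation on $\Z^d$: isoperimetric profile via exponential cluster repulsion. \emph{Electron. Commun. Probab.} 13:377--392, 2008.

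\bibitem{PYZ} E. B. Procaccia, J. Ye and Y. Zhang. Percolation for the finitary random interlacements. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 18:265--287, 2021.

\end{thebibliography}

\end{document}
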